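# Sharp stability laws for truncated Fourier and Laplace transforms and for generic analytic kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lederman and Steinerberger proved that $\int_{-1}^1|\hat f|^2\gtrsim(cM)^{-cM}$ for an unspecified $c$, where $f\in H^1(-1,1)$, $\|f\|=1$ and $\|f'\|=M$. We show that the optimal lower bound is
$$M^{O(1)}\,e^{2M}\,(4M)^{-2M+2\gamma M^{1/3}},\qquad \gamma=1.85575\ldots,$$
and that the same law holds in every dimension. We obtain results of the same precision for the truncated Laplace and Hilbert transforms. We also answer, for analytic kernels, their question about generic integral operators: such estimates hold for almost every kernel, with an explicit sharp rate, but fail for a Baire-generic kernel. As a by-product, we disprove the total variation conjecture of Alaifari, Pierce and Steinerberger.

## 1. Introduction

Unmarked norms are $L^2$ or $\ell^2$ norms, and $\hat f(\xi)=\int f(x)e^{ix\cdot\xi}dx$. For a compact interval $I$ and a bounded operator $T$ defined on $L^2(I)$, the best possible stability estimate is given by the nonincreasing function
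$$\Phi_T(M)=\inf\{\|Tf\|:\ f\in H^1(I),\ \|f\|=1,\ \|f'\|\le M\}.$$

### Previous results

Alaifari, Pierce and Steinerberger [1] proved
$$\Phi_T(M)\ge c_1e^{-c_2M}\tag{1}$$
for the truncated Hilbert transform. Lederman and Steinerberger [2] proved (1) for the truncated Laplace transform. For the Fourier transform $L^2(-1,1)\to L^2(-1,1)$ they proved
$$\Phi_T(M)^2\ge c_1(c_2M)^{-c_2M}.\tag{2}$$
They asked whether, and to what extent, such inequalities hold for generic integral operators.

Rüland [3] treated Hilbert and Riesz transforms by PDE methods. García-Ferrero and Rüland [4] used the moment problem to obtain logarithmic stability for several further operators, including multidimensional Fourier and Laplace transforms. Isaev and Novikov [5, 6] proved Hölder-logarithmic estimates for the Fourier transform on a ball. Karamehmedović, Carøe and Triki [7] gave bounds with explicit dependence on the bandwidth.

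To my knowledge, the best value of $c_2$ was not known in any of these cases, and the question about generic operators was open. We determine $\Phi_T$ up to a power of $M$.

### New results

Let $\gamma=2^{-1/3}|a_1|=1.85575\ldots$, where $a_1$ is the first zero of the Airy function. All asymptotics are for $M\to\infty$ with the operator fixed.

**Theorem 1 (Fourier transform).** *Fix $R,B>0$ and put*
$$\Psi(M)=-RM\log\frac{4M}{eB}+\gamma(RM)^{1/3}\log\frac{4M}{B}.$$

*(a) For the Fourier transform $T:L^2(-R,R)\to L^2(-B,B)$,*
$$\log\Phi_T(M)=\Psi(M)+O(\log M).$$

*(b) Let $G\subset\mathbb R^d$ be an open set of diameter $2R$, and let*
$$\Phi_G(M)=\inf\{\|\hat f\|_{L^2(|\xi|\le B)}:\ f\in H^1_0(G),\ \|f\|=1,\ \|\nabla f\|\le M\}.$$
*Then $\log\Phi_G(M)\ge\Psi(M)-O(\log M)$. If $G$ is an interval, or is convex with $C^2$ boundary, then $\log\Phi_G(M)=\Psi(M)+O(\log M)$.*

In particular, (2) holds with some $c_1>0$ if and only if $c_2\ge2$.

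For the next theorem let $I=[a,b]$, and consider two operators.

- **Laplace:** $a>0$ and $Tf(s)=\int_Ie^{-sx}f(x)\,dx$, in $L^2(0,\infty)$. Put $Q=(x^2-a^2)(x^2-b^2)$ and $\ell=\int_0^a|Q|^{-1/2}$.
- **Hilbert:** $J=[a',b']$ with $b<a'$, and $Tf(y)=\frac1\pi\int_I\frac{f(x)}{y-x}dx$, in $L^2(J)$. Put $Q=(x-a)(x-b)(x-a')(x-b')$ and $\ell=\int_b^{a'}|Q|^{-1/2}$.

**Theorem 2 (Laplace and Hilbert transforms).** *Let $r=|Q|^{1/2}$, and let $x_0$ be its maximum point on $I$.*

*(a) In both cases,*
$$\log\Phi_T(M)=-\ell\,r(x_0)M+\gamma\ell\big(r(x_0)^2|r''(x_0)|M\big)^{1/3}+O(\log M).$$
*Hence (1) holds with some $c_1>0$ if and only if $c_2\ge\ell\,r(x_0)$.*

*(b) For $0<s<2$, no estimate $\|Tf\|\ge c_1\exp(-c_2\|f'\|_{L^1}^s)$ with $c_1,c_2>0$ holds for all real $f\in H^1_0(I)$ with $\|f\|=1$.*

For the Laplace transform, with $\mathbf K$ the complete elliptic integral as a function of the modulus, (a) reads
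$$\log\Phi_T(M)=-\frac{\mathbf K(a/b)}{b}\Big[\frac{b^2-a^2}{2}M-\gamma\big((b^4-a^4)M\big)^{1/3}\Big]+O(\log M).$$
For the Hilbert transform, the estimate in (b) was proved in [1] for $s=2$ and conjectured for $s=1$. So the conjecture is false, and the exponent 2 is optimal.

The proofs show that Theorems 1 and 2 are unchanged if only real $f$ are allowed.

To state the result on generic kernels, let $E_\rho$ be the open ellipse with foci $\pm1$ and sum of semiaxes $\rho>1$. Let $U\supset I$ be a Jordan domain symmetric about $\mathbb R$. For some $\rho_U>1$ there is a conformal map $\phi:U\to E_{\rho_U}$ taking $I$ increasingly onto $[-1,1]$ (see §6). On $I$ define
$$q=\frac{\sqrt{1-\phi^2}}{\phi'},\qquad q_0=\max_I q.\tag{3}$$
Call $q$ *nondegenerate* if it has a unique maximum point $x_0$ and $q''(x_0)<0$. In that case put
$$\mathcal N(M)=q_0M-\gamma\big(q_0^2|q''(x_0)|M\big)^{1/3}.\tag{4}$$
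For $\phi(x)=x$ this is $M-\gamma M^{1/3}$.

Let $J\subset V$ be a second such pair of an interval and a domain. Write $T_Kf(y)=\int_IK(y,x)f(x)\,dx$ for $y\in J$. We use two Banach spaces of kernels.

- $X(V,U)$ consists of the kernels holomorphic on $V\times U$ and continuous on its closure, with the supremum norm.
- $X_{\rm ent}$ consists of the entire kernels with finite norm $\sup_{\mathbb C^2}|K(y,x)|e^{-(|x|^2+|y|^2)/2}$. Here $I=J=[-1,1]$. This space contains $e^{ixy}$.

A subset of a Banach space $X$ is *prevalent* [8] if it contains a Borel set $\mathcal R$ with the following property: there is a random vector $Z$ with compactly supported law such that, for every $K_0\in X$, almost surely $K_0+Z\in\mathcal R$. This is the standard extension of "Lebesgue almost every" to infinite dimensions. Prevalent sets are dense.

**Theorem 3 (generic kernels).**

*(a) For a prevalent set of $K\in X(V,U)$, the operator $T_K$ is injective and*
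$$\log\Phi_{T_K}(M)=-q_0\log(\rho_U\rho_V)\,M+O(M^{1/3}).$$
*In particular, (1) holds. If $q$ is nondegenerate, then more precisely*
$$\log\Phi_{T_K}(M)=-\mathcal N(M)\log(\rho_U\rho_V)+O(\log M).$$

*(b) For a prevalent set of $K\in X_{\rm ent}$, we have $\log\Phi_{T_K}(M)=\Psi(M)+O(\log M)$, with $R=B=1$.*

*(c) Let $\varepsilon(M)$ be any positive function. For a residual set of $K\in X(V,U)$, the operator $T_K$ is injective and $\liminf_{M\to\infty}\Phi_{T_K}(M)/\varepsilon(M)=0$.*

The proofs use no commuting differential operator. As in [4], we reduce stability to polynomial approximation. The new ingredients are a Jackson inequality with two sharp terms (§3) and a reduction that loses only powers of $M$ (§4).

## 2. Quoted facts

Constants $C,c>0$ may change from line to line. Let $p_n$ be the orthonormal Legendre polynomials on $[-1,1]$. They satisfy $|p_n|\le\sqrt{n+1}$ and $|p_n'|\le n^2\sqrt{n+1}$ there.

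**(F1)** [9, §10.21] The first positive zero $j_\nu$ of the Bessel function $J_\nu$ is continuous and strictly increasing in $\nu\ge0$. As $\nu\to\infty$, $j_\nu=\nu+\gamma\nu^{1/3}+O(\nu^{-1/3})$.

**(F2)** (Bernstein) If $h$ is holomorphic on $E_\rho$ and $|h|\le1$, then some polynomial of degree $<n$ is within $\frac{2\rho}{\rho-1}\rho^{-n}$ of $h$ on $[-1,1]$. Hence $|\int hp_n|\le\frac{C\rho}{\rho-1}\rho^{-n}$. Also $|p_n|\le\sqrt{n+1}\,\rho^n$ on $\overline{E_\rho}$.

**(F3)** (Jackson) A Lipschitz periodic function is uniformly within $O(1/N)$ of a trigonometric polynomial of degree $<N$.

**(F4)** (Gohberg–Feldman; see [10, Ch. 2]) Suppose $A$ is invertible on $\ell^2(\mathbb N_0)$ and is a compact perturbation of a Toeplitz operator with continuous, zero-free symbol of winding number 0. Then its sections $A_N=(A_{mn})_{m,n<N}$ are invertible for large $N$, with uniformly bounded inverses.

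## 3. A Jackson inequality with two sharp terms

Let $\phi:I\to[-1,1]$ be smooth and onto, with $\phi'>0$. Define $q$ by (3), and let $x_0$ be a maximum point of $q$. If $q$ is nondegenerate, put $\beta=\frac12q_0|q''(x_0)|$. Otherwise fix any $\beta>\frac12q_0|q''(x_0)|$. Set
$$\mathcal P_N=\{p\circ\phi:\deg p<N\},\qquad\Lambda(N)=\frac{N+\gamma(2\beta N)^{1/3}}{q_0}.$$

**Proposition 4.** *For large $N$ the following hold.*

*(a) Every $f\in H^1(I)$ satisfies $\operatorname{dist}_{L^2}(f,\mathcal P_N)\le q_0\|f'\|/N$. If $q$ is nondegenerate, then $\operatorname{dist}_{L^2}(f,\mathcal P_N)\le\|f'\|/(\Lambda(N)-C)$.*

*(b) There is a real $f\in H_0^1(I)$ with $f\perp\mathcal P_N$, $\|f\|=1$ and $\|f'\|\le\Lambda(N)+C$.*

*(c) There is a real $f\in H_0^1(I)$ with $f\perp\mathcal P_N$, $\|f\|=1$ and $\|f'\|_{L^1}\le CN^{1/2}$.*

For $\phi(x)=x$, the extremal problem in (b) is classical and its value is a Bessel zero (Janet; see [11]). We need general $\phi$ and do not use that result.

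### A model problem

We work on the circle $z=e^{i\theta}$ with normalized measure. Let $D=-i\partial_\theta$, and let $\mathcal H$ be the Hardy space, on which $D\ge0$. For smooth $w\in\mathcal H$ and large $\tau$, put
$$E(w,\tau)=\min\{\langle Dv,v\rangle+\tau\|wv\|^2:\ v\in\mathcal H,\ \|v\|=1\}.$$
This is the lowest eigenvalue of a bounded perturbation of $D|_{\mathcal H}$. So a minimizer $v$ exists, and $Dv\in\mathcal H$.

**Lemma 5.** *(i) If $|\zeta|=1$, then $E(z-\zeta,\tau)=\gamma(2\tau)^{1/3}+O(1)$.*

*(ii) Fix $w$. Suppose $E(w,\tau)\le C\tau^{1/3}$, and let $v$ be a minimizer. Then $\|Dv\|=O(\tau^{1/3})$. For any function $S$ with $|S-1|\le C|w|$,*
$$\langle Sv,v\rangle=1+O(\tau^{-1/3}),\qquad\langle SDv,v\rangle=\langle Dv,v\rangle+O(1).$$

*Proof.* (i) By rotation, take $\zeta=1$. On Fourier coefficients the operator is
$$(v_k)_{k\ge0}\mapsto(k+2\tau)v_k-\tau(v_{k-1}+v_{k+1}),\qquad v_{-1}=0.$$
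Choose $\nu$ with $j_\nu=2\tau$, and put $v_k=J_{\nu+1+k}(2\tau)$. Then $v_{-1}=0$, and $v_k>0$ for $k\ge0$ by (F1). The sequence decays faster than exponentially.

The Bessel recurrence gives $\tau(v_{k-1}+v_{k+1})=(\nu+1+k)v_k$. So $v$ is an eigenvector with eigenvalue $j_\nu-\nu-1$. Taking moduli of coefficients does not increase the quadratic form, so some minimizer has nonnegative coefficients. It is not orthogonal to $v$. Hence $E=j_\nu-\nu-1$, and (F1) gives (i).

(ii) Since $\tau\|wv\|^2\le E$, we have $\|wv\|=O(\tau^{-1/3})$. Pairing the eigenvalue equation with $Dv$ gives
$$\|Dv\|^2+\tau\langle wv,wDv\rangle=E\langle v,Dv\rangle\le E^2.$$
Now $wDv=D(wv)-(Dw)v$ and $\langle wv,D(wv)\rangle\ge0$. Hence $\|Dv\|^2\le E^2+C\tau\|wv\|=O(\tau^{2/3})$. The two remaining errors are at most $C\|wv\|$ and $C\|Dv\|\|wv\|$. ∎

### Proof of Proposition 4

Put $x(\theta)=\phi^{-1}(-\cos\theta)$, and define $\theta_0\in(0,\pi)$ by $x(\theta_0)=x_0$. Regard $q$ as an even function of $\theta$. Then $q=|x'(\theta)|$, which is $|\sin\theta|$ times a smooth positive function. Near $\pm\theta_0$,
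$$W:=1-q/q_0=\tfrac12q_0|q''(x_0)|(\theta\mp\theta_0)^2+O(|\theta\mp\theta_0|^3),$$
where $q''(x_0)$ still denotes the derivative in $x$. For $F(\theta)=f(x(\theta))$ we have
$$\|f\|^2=\pi\|q^{1/2}F\|^2,\qquad\|f'\|^2=\pi\|q^{-1/2}DF\|^2.\tag{5}$$
The space $\mathcal P_N$ corresponds to the even trigonometric polynomials of degree $<N$. Thus $f\perp\mathcal P_N$ if $qF$ has no frequencies $|n|<N$.

We will use that every smooth positive function on the circle equals $|g|^2$ for a smooth outer function $g\in\mathcal H$.

**Part (a), step 1.** Suppose $q$ is nondegenerate. We claim that
$$\langle Dv,v\rangle+N\langle Wv,v\rangle\ge\big(\gamma(2\beta N)^{1/3}-C\big)\|v\|^2\qquad(v\in\mathcal H).\tag{6}$$
The argument is a version of IMS localization with analytic cutoffs.

Let $\zeta_1=e^{i\theta_0}$ and $\zeta_2=e^{-i\theta_0}$. The function $W/|(z-\zeta_1)(z-\zeta_2)|^2$ is continuous, positive, and smooth near $\zeta_1,\zeta_2$. Choose a smooth positive minorant $|g|^2$ that agrees with it near these points. Put $w=(z-\zeta_1)(z-\zeta_2)g$. Since $|w|^2\le W$, it suffices to bound $E(w,N)$ from below. We may assume $E(w,N)\le\gamma(2\beta N)^{1/3}$.

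Let $\psi$ be an automorphism of the disc with $\psi(\zeta_1)=1$ and $\psi(\zeta_2)=-1$. Define smooth elements of $\mathcal H$ by
$$\chi_1=\frac{(1+\psi)w}{2\sqrt\beta\,(z-\zeta_1)},\qquad\chi_2=\frac{(1-\psi)w}{2\sqrt\beta\,(z-\zeta_2)}.$$
On the circle $|1+\psi|^2+|1-\psi|^2=4$, so $\beta\sum_j|(z-\zeta_j)\chi_j|^2=|w|^2$. The smooth function $S=|\chi_1|^2+|\chi_2|^2$ equals 1 at $\zeta_1$ and $\zeta_2$, so $|S-1|\le C|w|$.

Let $v$ be a minimizer for $E(w,N)$. Using $\chi_jv$ as a test function for $E(z-\zeta_j,\beta N)$ and summing over $j$, we get
$$E(z-1,\beta N)\langle Sv,v\rangle\le\sum_j\langle D(\chi_jv),\chi_jv\rangle+N\|wv\|^2=\langle SDv,v\rangle+N\|wv\|^2+O(1).$$
By Lemma 5, the left side is $\gamma(2\beta N)^{1/3}+O(1)$ and the right side is $E(w,N)+O(1)$. This proves (6).

**Part (a), step 2.** Let $\mu=N$, or, in the nondegenerate case, $\mu=N+\gamma(2\beta N)^{1/3}-C\ge N$. For either choice and all $v\in\mathcal H$,
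$$\langle(N+D)v,v\rangle\ge\mu\|v\|^2-N\langle Wv,v\rangle\ge\frac{\mu}{q_0}\langle qv,v\rangle.$$

Let $A_\pm$ be the Fourier multipliers with symbols $\mathbf 1_{\{\pm n\ge N\}}/|n|$. Taking $z^Nv=A_+^{1/2}y$ with $y\in L^2$ shows that $\|q^{1/2}A_+^{1/2}\|^2\le q_0/\mu$. By reflection, the same holds for $A_-$. So the operators $X_\pm=q^{1/2}A_\pm q^{1/2}$ satisfy $0\le X_\pm\le q_0/\mu$. Consequently $\|X_+-X_-\|\le q_0/\mu$.

For $f\in C^1(I)$, let $F_N$ be the Fourier sum of $F$ over $|n|<N$. It is even, and
$$q^{1/2}(F-F_N)=(X_+-X_-)\,q^{-1/2}DF.$$
Part (a) follows from (5) and density.

**Part (b).** Let $\zeta=e^{i\theta_0}$. The function
$$h=\frac{|1-z^2|^6}{q}\cdot\frac{q_0^2/q^2-1}{2\beta|z-\zeta|^2}$$
is continuous on the circle and smooth near $\theta_0$. Its second factor is at most 1 at $\theta_0$. We can therefore choose a smooth positive $\tilde h\ge h$ with $\tilde h(\theta_0)=|1-\zeta^2|^6/q_0$.

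Take a smooth $g\in\mathcal H$ with $|g|^2=1/\tilde h$, and put
$$\chi=(1-z^2)^3g,\qquad S=|\chi|^2/q,\qquad S_1=q_0^2|\chi|^2/q^3.$$
The functions $S$ and $S_1$ are Lipschitz and equal 1 at $\theta_0$. By construction,
$$S_1\le S+2\beta|z-\zeta|^2.\tag{7}$$

Given $v\in\mathcal H$ with $Dv\in\mathcal H$, define $f$ by
$$Y=z^N\chi v/q,\qquad F(\theta)=Y(\theta)+Y(-\theta).$$
Then $f\perp\mathcal P_N$, and $f$ vanishes at the endpoints of $I$.

The two summands are almost orthogonal. Precisely, if $y\in\mathcal H$, $k\in\{1,3\}$ and $Z=z^N\chi q^{-k/2}y$, then
$$\|Z(\theta)\pm Z(-\theta)\|^2=2\|Z\|^2+O(\|y\|^2/N).\tag{8}$$
Indeed, $Z(\theta)\overline{Z(-\theta)}$ is the product of the Lipschitz function $\chi(\theta)\overline{\chi(-\theta)}q^{-k}$ and the function $z^{2N}y(\theta)\overline{y(-\theta)}$. The latter has $L^1$ norm at most $\|y\|^2$ and has only frequencies $\ge2N$. So (8) follows from (F3).

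Now let $v$ be a minimizer for $E=E(z-\zeta,\beta N)$. By (5) and (8),
$$\frac{\|f\|^2}{2\pi}=\langle Sv,v\rangle+O(1/N).$$
Since $q^{-1/2}D(\chi/q)$ is bounded, $q^{-1/2}DY$ equals $z^N\chi q^{-3/2}(N+D)v$ up to an error of norm $O(1)$. Thus $f\in H_0^1(I)$. Using (5), (8), Lemma 5(ii) and (7), we obtain
$$\begin{aligned}
\frac{q_0^2\|f'\|^2}{2\pi}&=\langle S_1(N+D)v,(N+D)v\rangle+O(N)\\
&=N^2\langle S_1v,v\rangle+2N\langle Dv,v\rangle+O(N)\\
&\le N^2\langle Sv,v\rangle+2NE+O(N).
\end{aligned}$$
We have $\langle Sv,v\rangle=1+O(N^{-1/3})$ and $E=\gamma(2\beta N)^{1/3}+O(1)$. Therefore
$$q_0^2\|f'\|^2/\|f\|^2\le N^2+2NE+O(N)\le(N+E+C)^2.$$
The real or the imaginary part of $f$ is nonzero and satisfies the same bound. Normalizing it proves (b).

**Part (c).** Use the same construction with $v=\sum_{k=0}^{2N}(1-|k-N|/N)(z/\zeta)^k$. Then $|v|$ is the Fejér kernel centered at $\theta_0$. Hence $\|v\|_{L^1}=1$ and $\|v\|^2\asymp\langle Sv,v\rangle\asymp N$. Bernstein's inequality gives $\|Dv\|_{L^1}\le2N$.

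By (8), $\|f\|^2\ge cN$. Since $\chi/q$ is Lipschitz, $\|f'\|_{L^1}=\int_0^\pi|F'|\,d\theta\le CN$. Take whichever of the real and imaginary parts has the larger norm, and normalize. ∎

### Consequences

Put $e_n=p_n\circ\phi$ and $\mathbf c(f)=(\int_Ife_n)_{n\ge0}$. By a change of variable, $(e_n)$ is a Riesz basis of $L^2(I)$, and $\mathbf c:L^2(I)\to\ell^2$ is an isomorphism with $\mathbf c^{-1}(y)=\phi'\sum y_ne_n$. Let $P_n$ be the projection onto the coordinates $0,\dots,n-1$. The bounds on $p_k$ and $p_k'$ give
$$\|\mathbf c^{-1}(P_ny)\|_{H^1}\le Cn^3\|y\|.\tag{9}$$

**Corollary 6.** *For large $M$ there are integers $n_\pm=q_0M+O(M^{1/3})$ with the properties below. If $q$ is nondegenerate, one can take $n_\pm=\mathcal N(M)+O(1)$.*

*(A) If $\|f\|=1$ and $\|f'\|\le M$, then $\|P_{n_+}\mathbf c(f)\|\ge c/M$.*

*(B) There is a real $f_0\in H_0^1(I)$ with $\|f_0\|=1$, $\|f_0'\|\le M-1$ and $P_{n_-}\mathbf c(f_0)=0$.*

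*Proof.* We have $\Lambda'\ge1/q_0$ and $\Lambda\big(q_0M-\gamma(2\beta q_0M)^{1/3}\big)=M+o(1)$. So (B) follows from Proposition 4(b).

By Proposition 4(a), we can choose $n_+$ of the stated size so that $\operatorname{dist}(f,\mathcal P_{n_+})\le M/(M+1)$ for all $f$ in (A). The orthogonal projection of $f$ onto $\mathcal P_{n_+}$ then has norm at least $1/(M+1)$. This norm is at most $C\|P_{n_+}\mathbf c(f)\|$, because $(e_n)$ is a Riesz basis. ∎

## 4. From finite sections to stability

Let $\Omega$ be an increasing $C^1$ function on $[0,\infty)$ such that
$$\Omega'(t)=O(\log t),\qquad t\,\Omega'(t)/\log t\to\infty\qquad(t\to\infty).\tag{10}$$
Fix $\alpha,\alpha'>0$, and put $u_n=e^{-\alpha\Omega(n)}$ and $v_n=e^{-\alpha'\Omega(n)}$. For each $k$, the sequence $n^{k+2}v_n$ is eventually decreasing. Hence, for large $N$,
$$\sum_{n\ge N}n^kv_n\le N^{k+2}v_N,\tag{11}$$
and likewise for $u_n$.

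Let $(\tilde e_m)$ be a basis of $L^2(J)$ of the same form as $(e_n)$. Identify a kernel $K=\sum K_{mn}\tilde e_m(y)e_n(x)$ with its matrix, so that $\|T_Kf\|\asymp\|K\mathbf c(f)\|$. Call $K$ *regular* if $K_{mn}=u_mA_{mn}v_n$, where for some $C$
$$|A_{mn}|\le C(1+m+n)^C,\qquad\|A_N^{-1}\|\le N^C\quad\text{for all large }N.$$

**Proposition 7.** *If $K$ is regular, then $T_K$ is injective, and for large $M$*
$$-(\alpha+\alpha')\Omega(n_+)-C\log M\le\log\Phi_{T_K}(M)\le-(\alpha+\alpha')\Omega(n_-)+C\log M.$$
*The upper bound is attained by normalizing $f_0+g$, where $f_0$ is as in (B) and $\|g\|_{H^1}\le M^{-6}$.*

*Proof.* Let $\Delta=\operatorname{diag}(v_n)$. For $x\in\ell^2$,
$$A_NP_N\Delta x=\big((Kx)_m/u_m\big)_{m<N}-P_NA(1-P_N)\Delta x.$$
By (11), for large $N$ and all $n\le N$,
$$v_n\|P_nx\|\le\|P_N\Delta x\|\le N^C\big(\|Kx\|/u_N+v_N\|x\|\big).\tag{12}$$
Since $N^Cv_N\to0$, this proves injectivity.

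Below, $\kappa$ is a large constant. By (10), $(\Omega(2t)-\Omega(t))/\log t\to\infty$ and $\Omega(t+1)-\Omega(t)=O(\log t)$.

*Lower bound.* Let $n=n_+$, and let $N$ be the least integer with $v_N\le M^{-\kappa}v_n$. For large $M$ we have $N\le2n$ and $\Omega(N)-\Omega(n)=O_\kappa(\log M)$. If $\|f\|=1$ and $\|f'\|\le M$, then (A) and (12) give
$$\frac cM\le M^{C}\Big(\frac{\|T_Kf\|}{u_Nv_n}+M^{-\kappa}\Big),$$
with $C$ independent of $\kappa$. Take $\kappa=C+2$ and absorb the last term. This gives the lower bound.

*Upper bound.* Let $N=n_-$ and $x=\mathbf c(f_0)$, so that $P_Nx=0$. Let $n$ be the largest integer with $v_N\le M^{-\kappa}v_n$. For large $M$ we have $n\ge N/2$ and $\Omega(N)-\Omega(n)=O_\kappa(\log M)$.

Define $y=P_ny$ by $\Delta y=-A_n^{-1}P_nA\Delta x$. By (11), with $C$ independent of $\kappa$,
$$\|\Delta y\|\le M^Cv_N,\qquad\|y\|\le M^{C-\kappa}.$$
The $m$th coordinate of $A\Delta(x+y)$ vanishes for $m<n$. For $m\ge n$ its modulus is at most $(mM)^Cv_N$. By (11) again, $\|K(x+y)\|\le M^Cu_nv_N$.

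Put $g=\mathbf c^{-1}(y)$. By (9), $\|g\|_{H^1}\le M^{-6}$ if $\kappa$ is large. Finally, any $g$ with $\|g\|_{H^1}\le M^{-2}$ satisfies
$$\frac{\|(f_0+g)'\|}{\|f_0+g\|}\le\frac{M-1+M^{-2}}{1-M^{-2}}\le M.\tag{13}$$
This proves the upper bound. ∎

When $q$ is nondegenerate, (10) shows that the two bounds match:
$$\log\Phi_{T_K}(M)=-(\alpha+\alpha')\,\Omega(\mathcal N(M))+O(\log M).\tag{14}$$

## 5. Proof of Theorem 1

Dilation replaces $(R,B,M)$ by $(1,RB,RM)$, so we assume $R=1$.

### Part (a)

Up to a constant factor and a change of the output variable, $T$ has kernel $K=e^{\lambda xy}$ on $[-1,1]^2$, where $\lambda=iB$. Take $e_n=\tilde e_n=p_n$ and
$$\alpha=\alpha'=\tfrac12,\qquad\Omega(t)=t\log\frac{4t}{eB}\quad\text{for large }t.\tag{15}$$
We show that $K$ is regular.

The moment $\mu_{mn}=\int_{-1}^1x^np_m\,dx$ vanishes unless $n=m+2k$ with $k\ge0$. Rodrigues' formula gives
$$\mu_{m,m+2k}=\sqrt{m+\tfrac12}\;\frac{2^{m+1}(m+2k)!\,(m+k)!}{k!\,(2m+2k+1)!}.$$
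Fix a square root of $\lambda$, and define
$$d_m=\frac{\lambda^{m/2}\mu_{mm}}{\sqrt{m!}},\qquad\Gamma_{mn}=\frac{\lambda^{n/2}\mu_{mn}}{\sqrt{n!}\,d_m}.$$
Expanding the exponential gives
$$K_{lm}=\sum_n\frac{\lambda^n}{n!}\mu_{ln}\mu_{mn}=d_l\,(\Gamma\Gamma^{\mathsf T})_{lm}\,d_m.$$
By Stirling's formula, $\mu_{mm}\asymp2^{-m}$ and $|d_m|^2\asymp(m+1)^{-1/2}e^{-\Omega(m)}$. It therefore suffices to show that $\Gamma\Gamma^{\mathsf T}$ satisfies the hypotheses of (F4).

The nonzero entries of $\Gamma$ are
$$\Gamma_{m,m+2k}=\frac{(\lambda/4)^k}{k!}\prod_{j=1}^k\frac{\sqrt{(m+2j-1)(m+2j)}}{m+j+\frac12}.$$
Each factor in the product is at most 2 and tends to 1 as $m\to\infty$. So $\Gamma$ is the norm-convergent sum of its diagonals. With $\Sigma$ the unilateral shift, it follows that
$$\Gamma^{\mathsf T}=\exp(\lambda\Sigma^2/4)+\text{compact}.$$

Thus $\Gamma^{\mathsf T}$ is Fredholm of index 0. It is lower triangular with unit diagonal, hence injective, hence invertible. So $\Gamma\Gamma^{\mathsf T}$ is invertible. Modulo compact operators it equals $\exp(\lambda\Sigma^{*2}/4)\exp(\lambda\Sigma^2/4)$, the Toeplitz operator with symbol $\exp(\lambda(z^2+z^{-2})/4)$. This symbol is zero-free and has winding number 0. By (F4), $K$ is regular.

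Now (14) and Taylor's formula give
$$\log\Phi_T(M)=-\Omega(M-\gamma M^{1/3})+O(\log M)=\Psi(M)+O(\log M).$$

### Part (b)

**Upper bound for an interval.** Take $f_0+g$ from Proposition 7. Its boundary values are $O(M^{-6})$. Cancel them by adding a combination of $p_L$ and $p_{L+1}$, where $L=\lceil3M\rceil$. The coefficients are $O(M^{-6})$, so the correction has $H^1$ norm $O(M^{-3})$, and (13) still applies.

By regularity, the image of the correction under $T$ has norm at most $M^Ce^{-\Omega(L)/2}\le e^{-\Omega(M)}$, which is negligible. So the upper bound holds in $H_0^1$. We may also take real parts, since $f_0$ is real and $\|T\bar f\|=\|Tf\|$.

**Upper bound for convex $C^2$ domains.** Place the endpoints of a diameter at $(\pm1,0)\in\mathbb R\times\mathbb R^{d-1}$. For some $r>0$, the set $G$ contains the open balls of radius $r$ centered at $(\pm(1-r),0)$. By convexity, for large $M$ it contains the cylinder $|x_1|\le1-1/M$, $|x'|\le\sqrt{r/M}$.

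Let $f_1\in H_0^1(-1,1)$ be the function just constructed, with parameter $M-C_0$. Fix a nonzero real smooth $\eta$ supported in the unit ball of $\mathbb R^{d-1}$, and put
$$f(x)=f_1\Big(\frac{x_1}{1-1/M}\Big)\,\eta\big(x'\sqrt{M/r}\big).$$
If $C_0$ is large, then
$$\frac{\|\nabla f\|^2}{\|f\|^2}\le\frac{(M-C_0)^2}{(1-1/M)^2}+CM\le M^2.$$
Plancherel's theorem in $x'$ gives $\|\hat f\|_{L^2(|\xi_1|\le B)}/\|f\|\le C\|Tf_1\|/\|f_1\|$. Since $\Psi(M+O(1))=\Psi(M)+O(\log M)$, this proves the upper bound.

**Lower bound for $d=2k+1$.** The case $d=1$ follows from (a). For $d\ge3$ we reduce to one dimension by the Radon transform, as in [6].

Let $L=M+1$. Every smooth $h$ supported in an interval of length 2 satisfies
$$\int_{\mathbb R}(L^2-s^2)|\hat h(s)|^2ds\le\frac{2\pi L^2}{\Phi_T(L)^2}\int_{-B}^B|\hat h(s)|^2ds.\tag{16}$$
Indeed, the left side is negative if $\|h'\|>L\|h\|$. Otherwise it is at most $2\pi L^2\|h\|^2$, and the definition of $\Phi_T$ applies.

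For $f\in C_c^\infty(G)$ and $\omega\in S^{d-1}$, put $h_\omega(t)=\partial_t^k\int_{x\cdot\omega=t}f$. This function is supported in an interval of length 2, and $|\hat h_\omega(s)|^2=|s|^{d-1}|\hat f(s\omega)|^2$. Integrating (16) over $\omega$ gives
$$\int_{\mathbb R^d}(L^2-|\xi|^2)|\hat f|^2\le\frac{2\pi L^2}{\Phi_T(L)^2}\int_{|\xi|\le B}|\hat f|^2.$$
This extends to $H_0^1(G)$ by density. If $\|f\|=1$ and $\|\nabla f\|\le M$, the left side is at least $(2\pi)^d(2M+1)$. The lower bound follows from (a), uniformly in $G$.

**Lower bound for even $d$.** Let $\|f\|=1$ and $\|\nabla f\|\le M$. Choose $\eta\in C_c^\infty(-M^{-1/2},M^{-1/2})$ with $\|\eta\|=1$ and $\|\eta'\|^2=O(M)$. Put $s=(1+1/M)^{1/2}$ and
$$\tilde f(x)=s^{(d+1)/2}(f\otimes\eta)(sx),\qquad x\in\mathbb R^{d+1}.$$
Then $\tilde f$ lies in $H^1_0$ of an open set of diameter 2, with $\|\tilde f\|=1$ and $\|\nabla\tilde f\|\le M+O(1)$. The norm of its Fourier transform on the ball of radius $B$ is at most $\sqrt{2\pi}\,\|\hat f\|_{L^2(|\xi|\le B)}$. The odd-dimensional case finishes the proof. ∎

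## 6. Proof of Theorem 2

Let $U=\{\operatorname{Re}z>0\}$ in the Laplace case and $U=\hat{\mathbb C}\setminus J$ in the Hilbert case.

**The conformal map.** Put $L=\int_a^b|Q|^{-1/2}$. The Schwarz–Christoffel map $w(z)=\frac\pi L\int_a^z(-Q)^{-1/2}$ takes the upper half-plane onto a rectangle with base $w(I)=[0,\pi]$.

In the Hilbert case the top side is $w(J)$ and the height is $\pi\ell/L$. In the Laplace case the height is $2\pi\ell/L$, and by symmetry the first quadrant maps onto the lower half of the rectangle. In both cases the upper half of $U$ maps onto $(0,\pi)\times(0,\pi\ell/L)$.

By Schwarz reflection, $\phi=-\cos w$ extends to a conformal map $U\to E_\rho$ taking $I$ onto $[-1,1]$, and
$$\log\rho=\pi\ell/L,\qquad q=1/w'=Lr/\pi.\tag{17}$$
Since $(\log|Q|)''<0$ on $(a,b)$, the function $q$ is nondegenerate.

The Laplace case also supplies the map $\phi$ used in §1: precompose with a symmetric Riemann map onto the right half-plane.

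**Duality.** We have $\|Tf\|=\sup_{h\in\mathcal B}|\int_Ifh|$, where $\mathcal B$ consists, in the respective cases, of the functions
$$h(z)=\int_0^\infty e^{-sz}g(s)\,ds\qquad\text{or}\qquad h(z)=\frac1\pi\int_J\frac{g(y)}{y-z}\,dy,\qquad\|g\|\le1.$$
These are holomorphic on $U$. We claim that for small $\delta>0$:

(i) Every $h\in\mathcal B$ satisfies $|h|\le\delta^{-C}$ on $U_\delta=\phi^{-1}(E_{\rho-\delta})$.

(ii) There is $m_\delta$ with $|m_\delta-1|\le\delta$ on $I$, such that $\delta^Cm_\delta h\in\mathcal B$ whenever $h$ is holomorphic on $U$ and $|h|\le1$.

For (i), let $\mathcal G=\operatorname{Re}z$ in the Laplace case. In the Hilbert case let $\mathcal G$ be the Green function of $U$ with pole at $\infty$, which satisfies $\mathcal G\le C\operatorname{dist}(z,J)^{1/2}$. By Cauchy–Schwarz, $|h|\le C\mathcal G^{-1/2}$ and $|h|\le C\mathcal G^{-2}$, respectively. The function $\mathcal G$ is positive and superharmonic, so the minimum principle on $U\setminus I$ gives
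$$\mathcal G\ge c\Big(\log\rho-\log\big|\phi+\sqrt{\phi^2-1}\big|\Big).$$
Thus $\mathcal G\ge c\delta$ on $U_\delta$, proving (i).

For (ii) in the Laplace case, take $m_\delta=(1+\delta z/b)^{-1}$. Then $m_\delta h$ has norm $O(\delta^{-1/2})$ in the Hardy space of the half-plane, and the Paley–Wiener theorem applies.

In the Hilbert case, $\phi(\infty)$ is real and $|\phi(\infty)|>1$. Take $m_\delta=1-(\phi/\phi(\infty))^k$, where $k$ is the least integer with $|\phi(\infty)|^{-k}\le\delta$. Then $m_\delta h$ vanishes at $\infty$ and is bounded by $\delta^{-C}$. Shrinking the contour in Cauchy's formula onto $J$ represents it as the Cauchy integral of its jump across $J$. The jump is bounded by $2\delta^{-C}$, which proves (ii).

**Upper bounds.** Apply (i) with $\delta=1/n$, and apply (F2) to $h\circ\phi^{-1}$. For large $n$ we get
$$\|Tf\|\le n^C\rho^{-n}\|f\|\qquad(f\perp\mathcal P_n).\tag{18}$$
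By (B), $\Phi_T(M)\le M^C\rho^{-n_-}$.

The functions in Proposition 4(c) satisfy (18) and have $\|f'\|_{L^1}^s\le Cn^{s/2}=o(n)$ for $s<2$. This proves part (b).

**Lower bound.** Let $\|f\|=1$ and $\|f'\|\le M$. By (F2), $|e_k|\le\sqrt{k+1}\,\rho^k$ on $U$. Hence (ii) gives
$$\Big|\int_Ife_k\Big|\le\delta^{-C}\sqrt{k+1}\,\rho^k\|Tf\|+C\delta.$$
Take $\delta=M^{-2}$, sum the squares over $k<n_+$, and use (A):
$$c/M\le M^C\rho^{n_+}\|Tf\|+CM^{-3/2}.$$
So $\Phi_T(M)\ge M^{-C}\rho^{-n_+}$.

Together, the two bounds give $\log\Phi_T(M)=-\mathcal N(M)\log\rho+O(\log M)$. By (4) and (17), this is the formula in (a). The endpoint value $c_2=\ell\,r(x_0)$ is admissible in (1) because the $M^{1/3}$ term is positive and $\Phi_T$ is nonincreasing. ∎

## 7. Proof of Theorem 3

**Coefficients.** For $X=X(V,U)$, use the bases given by the conformal maps of $V$ and $U$, with $\Omega(t)=t$, $\alpha=\log\rho_V$ and $\alpha'=\log\rho_U$. For $X=X_{\rm ent}$, use the Legendre bases and (15) with $B=1$. In both cases,
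$$|K_{mn}|\le Cu_mv_n\|K\|_X,\qquad\|\tilde e_m\otimes e_n\|_X\le\frac{C(1+m+n)}{u_mv_n}.\tag{19}$$

For $X(V,U)$ this is (F2), applied in each variable.

For $X_{\rm ent}$, note that $|z|^2/2=\rho^2/8+O(1)$ on $\partial E_\rho$. For $n\ge1$,
$$\max_\rho\rho^ne^{-\rho^2/8}=(4n/e)^{n/2}\asymp1/v_n,$$
with the maximum at $\rho=2\sqrt n$. The first bound in (19) follows from (F2) with this radius in each variable, using radius 2 for index 0. The second follows from (F2) with all radii.

**Regular kernels are prevalent.** By (19), the entries $A_{mn}$ of every $K\in X$ are bounded and depend continuously on $K$. So the regular kernels form a Borel set.

Let $\xi_{mn}$ be independent and uniform on $[-1,1]$, and put
$$Z=\sum_{m,n}(1+m+n)^{-4}\,\xi_{mn}\,u_mv_n\;\tilde e_m\otimes e_n.$$
By (19), this series converges in $X$ uniformly in $\xi$. Its law therefore has compact support.

Fix $K_0\in X$, and let $A$ be the matrix associated with $K_0+Z$. We use the standard column-distance argument from random matrix theory (compare [12]). Let $\delta_j$ be the distance from the $j$th column of $A_N$ to the span of the other columns.

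Condition on the other columns, and choose a unit vector $\nu$ orthogonal to them. Some coordinate $\nu_i$ has modulus at least $N^{-1/2}$. The inner product of the $j$th column with $\nu$ is an affine function of $\xi_{ij}$, with slope of modulus at least $N^{-1/2}(2N)^{-4}$. Hence
$$\mathbb P(\delta_j\le t)\le16N^{9/2}t,\qquad\mathbb P\big(\min_j\delta_j\le N^{-7}\big)\le16N^{-3/2}.$$

The rows of $A_N^{-1}$ have norms $1/\delta_j$. By the Borel–Cantelli lemma, almost surely $\|A_N^{-1}\|\le N^8$ for all large $N$. So $K_0+Z$ is almost surely regular. Parts (a) and (b) now follow from Proposition 7 and (14).

**Part (c).** For $k\ge1$ consider the open subsets of $X(V,U)$
$$\begin{aligned}
O_k&=\{K:\ \Phi_{T_K}(M)<\varepsilon(M)/k\text{ for some }M>k\},\\
O_k'&=\big\{K:\ \inf\{\|Kx\|:\|x\|\le1,\ \|P_kx\|\ge1/k\}>0\big\}.
\end{aligned}$$
By (12), $O_k'$ contains every regular kernel, so it is dense.

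A finite-rank operator annihilates a nonzero polynomial. So $O_k$ contains every finite linear combination of the $\tilde e_m\otimes e_n$. These combinations are dense. Indeed, by Carathéodory's theorem we may assume that $U$ and $V$ are ellipses. Each $K$ is then the uniform limit of $K(ty,tx)$ as $t\uparrow1$, and these dilates have uniformly convergent Legendre series by (F2).

Therefore $\bigcap_k(O_k\cap O_k')$ is residual. Every kernel in this set has both properties in (c). ∎
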